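\documentclass[11pt,fleqn]{article}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{A Hahn-Banach proof of the Kobayashi-Hitchin correspondence for Dirac-type singular mini-holomorphic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yoshino's theorem that a stable Dirac-type singular mini-holomorphic bundle on a compact connected mini-holomorphic $3$-fold has an admissible BHE-metric. An upper bound on the mean curvature is a family of linear inequalities for the metric, and the Hahn-Banach theorem solves them by a possibly degenerate metric. If this metric degenerates, its kernel contradicts stability. Otherwise it is the BHE-metric. No auxiliary nonlinear equation is solved, and only linear elliptic theory is quoted.
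\end{abstract}

\section{Introduction}

The Kobayashi-Hitchin correspondence produces Hermite-Einstein metrics on stable holomorphic bundles \cite{UY}. Yoshino \cite{Yos} established a version for monopoles with Dirac-type singularities on $3$-folds fibered over orbifold Riemann surfaces. In this paper we prove his theorem by separating two convex cones.

Let $X$ be a closed connected $3$-fold with a mini-holomorphic structure $(\partial_t,\alpha,\Sigma,\pi)$. Thus $\partial_t$ is a vector field, $\alpha$ is a $\partial_t$-invariant $1$-form with $\alpha(\partial_t)=1$, and $\pi$ is a $\partial_t$-invariant submersion to an orbifold Riemann surface $\Sigma$ with a K\"ahler metric $g_\Sigma$ and K\"ahler form $\omega_\Sigma$. We give $X$ the metric $g=\alpha^2+\pi^*g_\Sigma$ and the volume form $\alpha\wedge\pi^*\omega_\Sigma$.

Let $Z\subset X$ be finite, and let $(E,\db_E)$ be a Dirac-type singular mini-holomorphic bundle on $(X,Z)$. A Hermitian metric $h$ on $E$ determines a unitary connection $A_h$ and a skew-Hermitian endomorphism $\Phi_h$ through $\db_E=\nabla^{0,1}_{A_h}-i\Phi_h\alpha$. It is a Bogomolny-Hermite-Einstein metric, or BHE-metric, if
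\[
F(A_h)=*\nabla_{A_h}\Phi_h+ic\,\pi^*\omega_\Sigma\,\mathrm{Id}_E
\]
for a real constant $c$. It is admissible if its lift by the Hopf fibration extends as a $C^1$ metric over each point of $Z$. The degree of $E$ is $\int\alpha\wedge c_1(A_h)$ for an admissible $h$, and stability is the resulting slope condition on mini-holomorphic subbundles. Section 2 gives the precise definitions.

\begin{Thm}[Theorem \ref{main}]\label{intro}
Every stable Dirac-type singular mini-holomorphic bundle on $(X,Z)$ has an admissible BHE-metric.
\end{Thm}

We write the equation as $K(h)=\lambda$, where $K(h)$ is the mean curvature and $\lambda$ is proportional to the slope of $E$. The proof rests on three observations.
\begin{enumerate}
\item The inequality $K(h)\le\lambda$ is equivalent to a family of inequalities that are \emph{linear} in $h$. They make sense for degenerate $h$.
\item Any positive combination of these inequalities has an explicit solution: the inverse of its weight, after a small perturbation that makes the weight invertible. So the Hahn-Banach theorem gives one nonzero $h\ge0$ satisfying all of them. Stability is not needed here.
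\item If $h$ has a kernel, the kernel is a subbundle whose slope is at least that of $E$. If it has none, then $K(h)\le\lambda$ and $\int\Tr(K(h)-\lambda)=0$ force $K(h)=\lambda$.
\end{enumerate}

Section 2 fixes the notation and proves a degree formula and two regularity lemmas. Section 3 carries out the three steps.

\subsection*{Comparison with previous studies}

Charbonneau and Hurtubise \cite{CH} treated $S^1\times\Sigma$ by means of Simpson's theorem \cite{Sim}. Biswas and Hurtubise \cite{BH} proved injectivity of the correspondence on Sasakian $3$-folds. Baraglia and Hekmati \cite{BaH} proved a foliated correspondence without singularities.

The only earlier proof of Theorem \ref{intro} that we know is that of \cite{Yos}. It applies an equivariant form of the theorem of Zhang, Zhang and Zhang \cite{ZZZ} to $S^1\times(X\setminus Z)$. That theorem requires a heat flow on an exhaustion, a perturbed equation, a limit in the perturbation parameter, and the Uhlenbeck-Yau regularity theorem for weakly holomorphic subbundles \cite{UY,Pop}. The singularities are then removed by solving a nonlinear Dirichlet problem, following Donaldson \cite{Don}. The recent proofs of the compact correspondence in \cite{WYY,FXYY,CSZ} also begin by solving auxiliary nonlinear equations.

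We use none of these results. The separation argument replaces all the nonlinear existence theory, and one lemma on subharmonic matrices gives regularity both away from $Z$ and at $Z$. From \cite{Yos} we take only the definitions, including the Hopf chart in terms of which admissibility is stated.

Several ingredients have precedents. Curvature bounds are related to subharmonicity of norms in \cite{Roc,CS}, and linearization by completing a square is standard for Riccati inequalities \cite{Wil}. Separation arguments in complex geometry go back to \cite{Sul,HL}. The closest use that we know is by Du and Xie \cite{DX}, who express Griffiths positivity as a linear condition on Hermitian forms and study it by duality. Testing with a reciprocal is familiar from the Donsker-Varadhan formula \cite{DV}. The passage from a degenerate metric to a destabilizing projection is the idea of Uhlenbeck and Yau \cite{UY}. Lemma \ref{sub} uses the device behind Carleman's similarity principle. Lemma \ref{reg} combines a weak Harnack argument, known from harmonic maps \cite{GH}, with Campanato's iteration. What we believe to be new is the construction of the metric by separation, in Proposition \ref{HB}.

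\section{Preliminaries}

We put $\Xo=X\setminus Z$ and $\Delta=\operatorname{div}\operatorname{grad}$, and we denote the distance to $Z$ by $R$. Scalars are identified with scalar matrices, and Hermitian matrices are ordered as quadratic forms. The constant $C$ may change from line to line.

\subsection{The mean curvature of a mini-holomorphic bundle}

Locally $X$ is a product $I_t\times W_z\subset\mathbb{R}\times\mathbb{C}$ with $g_\Sigma=\kappa|dz|^2$. Let $v$ be the lift of $\partial_z$ to $\ker\alpha$. Define $b\in C^\infty(X)$ by $d\alpha=b\,\pi^*\omega_\Sigma$. Then $[\partial_t,v]=0$ and $[v,\bar v]=-\frac i2\kappa b\,\partial_t$, so
\[
\Delta=\partial_t^2+2\kappa^{-1}(v\bar v+\bar vv)=\partial_t^2+4\kappa^{-1}\bar vv-ib\,\partial_t .
\]
Put $\partial_1=\partial_t$ and $\partial_2=2\kappa^{-1/2}v$, with complex conjugates $\db_1,\db_2$. A repeated index $a$ is summed over $1,2$. For real functions, $\re(\db_a\varphi\,\partial_a\psi)=\langle d\varphi,d\psi\rangle$. For a pair $\beta=(\beta_1,\beta_2)$ of matrix-valued functions, set
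\[
\cD\beta=-\operatorname{div}(\beta_a\db_a)+ib\,\beta_1 .
\]
Writing $\partial M=(\partial_1M,\partial_2M)$, we have
\begin{equation}\label{leib}
\cD\,\partial M=-\Delta M,\qquad \cD(M\beta)=M\,\cD\beta-\db_aM\,\beta_a .
\end{equation}

A mini-holomorphic structure on a bundle $E$ is a flat partial connection along the span of $\partial_t$ and $\bar v$. A subbundle is mini-holomorphic if it is preserved by this partial connection. Transporting a holomorphic frame from a slice $\{t\}\times W$ gives a parallel local frame, called a mini-holomorphic frame. The transition matrices of such frames are holomorphic functions of $z$.

Let $H$ be the Gram matrix of a metric $h$ in such a frame, so that $|s|^2=s^*Hs$. Then
\[
A_h(\bar v)=0,\qquad A_h(v)=H^{-1}vH,\qquad A_h(\partial_t)=i\Phi_h=\tfrac12H^{-1}\partial_tH .
\]
The $2$-forms $F(A_h)$ and $*\nabla\Phi_h$ both take the value $-i\bar v\Phi_h$ on $(\partial_t,\bar v)$. By unitarity they also agree on $(\partial_t,v)$. On $(v,\bar v)$ their values are $-\bar v(H^{-1}vH)+\frac i4\kappa bH^{-1}\partial_tH$ and $\frac i2\kappa\,\partial_t\Phi_h$. Hence
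\begin{equation}\label{bog}
F(A_h)-*\nabla\Phi_h=-\tfrac i2K(h)\,\pi^*\omega_\Sigma,
\end{equation}
where the \emph{mean curvature} $K(h)$ is
\begin{equation}\label{K}
K(h)=\cD(H^{-1}\partial H)=H^{-1}\bigl(-\Delta H+\db_aH\,H^{-1}\partial_aH\bigr).
\end{equation}
In particular $\Tr K(h)=-\Delta\log\det H$, and $h$ is a BHE-metric exactly when $K(h)$ is a real constant.

\subsection{The Hopf fibration and admissible metrics}

Let $q\in Z$ have coordinates $(t,z)=(0,0)$ in a small neighborhood $U$. Let $U_+$ and $U_-$ be the complements in $U$ of $\{z=0,\,t\le0\}$ and $\{z=0,\,t\ge0\}$. A mini-holomorphic bundle $E$ on $\Xo$ has a \emph{Dirac-type singularity} at $q$ if parallel transport from a slice $t<0$ to a slice $t>0$ is meromorphic at $z=0$. Equivalently, $E$ has mini-holomorphic frames $e_\pm$ on $U_\pm$ with $e_{-,j}=z^{k_j}e_{+,j}$ for some integers $k_j$. We call $E$ Dirac-type singular on $(X,Z)$ if this holds at every $q\in Z$. The condition passes to mini-holomorphic subbundles, because a meromorphic map restricts to a meromorphic map.

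Admissibility is defined in terms of the following chart \cite[\S2.5]{Yos}. Its metric is due to Kronheimer and Pauly \cite{Pau}, and its holomorphic coordinates come from \cite{HT}.
\begin{itemize}
\item The map $p:U_4\to U$ is the Hopf map in normal coordinates at $q$, where $U_4\subset\mathbb{R}^4$ and $R(p(x))=|x|^2$. The circle action is generated by $\partial_\theta$.
\item The function $f$ is harmonic on $U\setminus\{q\}$ with $f\sim1/(2R)$, and $\omega$ is a connection form with $d\omega=p^*(*df)$. (The sign is that of the flat model in our orientation.) The metric $g_4=fg+f^{-1}\omega^2$ extends over $0$ as a $C^2$ metric.
\item The forms $dz$ and $f\alpha+i\omega$ are of type $(1,0)$ for a complex structure on $U_4$. It has $C^2$ holomorphic coordinates $w_1,w_2$, of weights $1,-1$, with $z=w_1w_2$. We have $w_1\ne0$ over $U_+$ and $w_2\neq0$ over $U_-$.
\end{itemize}
These objects are smooth away from $0$, and we usually omit $p^*$. Declare the frames $p^*e_\pm$ holomorphic. Then
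\[
e_{4,j}=w_1^{k_j}e_{+,j}=w_2^{-k_j}e_{-,j}
\]
defines a holomorphic frame $e_4$ of $p^*E$ on $U_4\setminus\{0\}$. The Gram matrix $H_4$ of $p^*h$ in this frame satisfies
\begin{equation}\label{equiv}
\partial_\theta(H_4)_{jl}=i(k_l-k_j)(H_4)_{jl}.
\end{equation}

\begin{Def}
A smooth Hermitian metric $h$ on $E$ is \emph{admissible} if, for each $q\in Z$, the matrix $H_4$ extends to a positive definite $C^1$ matrix on $U_4$. We call $h$ \emph{standard} if $H_4=1$ near $0$ for each $q$.
\end{Def}

The metric for which $e_4$ is orthonormal is circle invariant. So standard metrics exist, by a partition of unity. We next record Kronheimer's correspondence in the form that we need.

\begin{Lem}\label{hopf}
Lift $\partial_1,\partial_2$ to $\ker\omega$, and put $\partial'_1=f^{-1/2}\partial_1-if^{1/2}\partial_\theta$ and $\partial'_2=f^{-1/2}\partial_2$. Let $\Delta_4$ be the Laplacian of $g_4$. In the frame $e_4$ on $U_4\setminus\{0\}$, every smooth metric $h$ satisfies
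\[
f^{-1}H_4K(h)=-\Delta_4H_4+b\,\partial_\theta H_4+\db'_aH_4\,H_4^{-1}\partial'_aH_4 .
\]
In particular, the mean curvature of a standard metric vanishes near $Z$.
\end{Lem}

\begin{proof}
The fundamental form of $g_4$ is $\omega_4=\alpha\wedge\omega+f\omega_\Sigma$. Since $\alpha\wedge*df=df\wedge\omega_\Sigma$, we have $d\omega_4=bf^{-1}\omega\wedge\omega_4$. The vector field dual to $f^{-1}\omega$ is $\partial_\theta$. Put $d^c=i(\db-\partial)$, and define the complex Laplacian by $L\varphi\,\omega_4^2/2=dd^c\varphi\wedge\omega_4$. Differentiating $*d\varphi=d^c\varphi\wedge\omega_4$ gives $L=\Delta_4-b\,\partial_\theta$.

The right side of the asserted formula is therefore $H_4$ times a constant multiple of the contracted Chern curvature of $H_4$. So both sides transform as Hermitian forms under a holomorphic change of frame, and we may check the formula in the frames $p^*e_\pm$. There the Gram matrix is circle invariant. On invariant functions, $\partial'_a=f^{-1/2}\partial_a$ and $\Delta_4=f^{-1}\Delta$. The formula reduces to \eqref{K}.
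\end{proof}

\subsection{The degree}

Choose cut-off functions $0\le\chi_\delta\le1$, equal to $0$ for $R\le\delta$ and to $1$ for $R\ge2\delta$, with $|d\chi_\delta|\le C\delta^{-1}$ and $|\Delta\chi_\delta|\le C\delta^{-2}$. Since $\dim X=3$,
\begin{equation}\label{cut}
\|d\chi_\delta\|_{L^2}^2=O(\delta),\qquad\|\Delta\chi_\delta\|_{L^1}=O(\delta).
\end{equation}

\begin{Def}
Put $\deg E=\int_{\Xo}\alpha\wedge c_1(A_h)$ for an admissible metric $h$, the integral being read as $\lim_{\delta\to0}\int\chi_\delta\,\alpha\wedge c_1(A_h)$. Put $\mu(E)=\deg E/\rank E$. The bundle $E$ is \emph{stable} if $\mu(F)<\mu(E)$ for all mini-holomorphic subbundles $F$ on $\Xo$ with $0<\rank F<\rank E$.
\end{Def}

The case $F=E$ of the next lemma shows that the degree is well defined.

\begin{Lem}\label{deg}
Let $h_0$ be a standard metric on $E$. Let $F\subset E$ be a mini-holomorphic subbundle whose $h_0$-orthogonal projection $P$ satisfies $\db P\in L^2(\Xo)$. Whichever admissible metric on $F$ is used to compute $\deg F$, we have
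\[
4\pi\deg F=\int\Bigl(\Tr\bigl(PK(h_0)\bigr)-|\db P|^2\Bigr),\qquad |\db P|^2:=\Tr\bigl(\db_aP\,(\db_aP)^*\bigr).
\]
\end{Lem}

\begin{proof}
The integrand equals $\Tr K(h_0|_F)$. This is the Gauss-Codazzi formula: apply \eqref{K} in a frame that begins with a frame of $F$ and is orthonormal at the given point.

Let $h$ be admissible on $F$, and put $\psi=\log(\det h_0|_F/\det h)$. By \eqref{bog} and \eqref{K}, the density of $4\pi\,\alpha\wedge c_1(A_h)$ is
\[
\Tr K(h)+2i\,\partial_t\Tr\Phi_h=\Tr K(h_0|_F)+\Delta\psi+2i\,\partial_t\Tr\Phi_h .
\]
We claim that $\Tr\Phi_h=O(R^{-1})$ and $\psi=O(|\log R|)$ near $Z$. Given this, integration by parts against $\chi_\delta$ shows that the last two terms contribute $O(\delta|\log\delta|)$, which proves the lemma.

Let $k_j$ and $H_4$ refer to $(F,h)$. The form $d\log w_1$ has type $(1,0)$ and value $i$ on $\partial_\theta$, so it equals $f\alpha+i\omega$ modulo $dz$. Hence $\partial_t\log|w_1|=f=-\partial_t\log|w_2|$, and
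\[
2i\Tr\Phi_h=\partial_t\log\det H_4-2f\textstyle\sum_jk_j .
\]
The first term is $O(f^{1/2})$ because $H_4$ is $C^1$. This gives the first bound.

In the frames $e_4$ of $F$ and of $E$, the inclusion is a holomorphic matrix $M$ of maximal rank on $U_4\setminus\{0\}$. It extends over $0$ by Hartogs' theorem. Its maximal minors have no common zero except possibly $0$. By the Nullstellensatz, the ideal they generate at $0$ contains powers of $w_1$ and $w_2$. Thus $C^{-1}|w|^N\le\det(M^*M)\le C$ near $0$ for some $N$. Since $\psi=\log\det(M^*M)+O(1)$ and $|w|^2$ is comparable to $R$, the second bound follows.
\end{proof}

\begin{Remark}
The matrix $M$ can drop rank at $0$. For $(k_1,k_2)=(-1,1)$, the section
\[
e_{+,1}+ze_{+,2}=ze_{-,1}+e_{-,2}=w_1e_{4,1}+w_2e_{4,2}
\]
spans a line subbundle $F$ on $U\setminus\{q\}$, and $h_0|_F$ is not admissible. So the assertion in \cite[\S2.5]{Yos} that the lift of a subbundle is a subbundle at $0$ fails in general. Lemma \ref{deg} shows that this does not affect the degree.
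\end{Remark}

\subsection{Two regularity lemmas}

\begin{Lem}\label{sub}
Let $P\in W^{1,2}_{\mathrm{loc}}(\Xo,\operatorname{End}E)$ be a field of orthogonal projections for a smooth metric, with $(1-P)\db_aP=0$ for $a=1,2$. Then $P$ agrees almost everywhere with the projection onto a mini-holomorphic subbundle.
\end{Lem}

\begin{proof}
The function $\Tr P$ is integer valued and in $W^{1,2}_{\mathrm{loc}}$, so it is a constant $m$. In a mini-holomorphic frame on $I\times W$, the hypothesis reads
\[
\partial_tP=P\,\partial_tP,\qquad\partial_{\bar z}P=P\,\partial_{\bar z}P .
\]
The first equation and $P^2=P$ give $(\partial_tP)P=0$. For almost every $z$, the matrix $P(\cdot,z)$ is absolutely continuous. Then $Y(t)=(1-P(t,z))P(t_0,z)$ solves $Y'=-(\partial_tP)Y$ with $Y(t_0)=0$, so $Y=0$. Thus the image of $P$ does not depend on $t$. By Fubini's theorem we may restrict to a slice on which $P$ is in $W^{1,2}$ and satisfies the second equation.

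The Cauchy transform $T$, which is convolution with $1/(\pi z)$, is bounded from $L^{4/3}(\mathbb{C})$ to $L^4(\mathbb{C})$. Hence, on a small disc $D$ about any given point, the map $G\mapsto T(1_D\,\partial_{\bar z}P\cdot G)$ has norm less than $1/2$ on $L^4(D)$. Here matrices carry the operator norm. So there is $G\in L^4(D)$ with
\[
G=1-T(1_D\,\partial_{\bar z}P\cdot G),\qquad\|G-1\|_{L^4}<\|1\|_{L^4}.
\]
In particular $G$ is invertible on a set of positive measure. Moreover $\partial_{\bar z}G=-(\partial_{\bar z}P)G$, so
\[
\partial_{\bar z}(PG)=(1-P)(\partial_{\bar z}P)G=0 .
\]
(The product rule is justified by mollifying $P$.)

Thus $PG$ is holomorphic, and it has rank $m$ outside a discrete set. Its image extends across this set as a holomorphic subbundle: divide the Pl\"ucker coordinates by their common zeros. This subbundle equals the image of $P$ almost everywhere. The local subbundles so obtained are continuous and agree almost everywhere on overlaps, so they glue.
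\end{proof}

For the second lemma we use three linear estimates for the Laplacian of a $C^1$ metric \cite[Theorems 8.18, 8.16 and 8.32]{GT}. They concern $W^{1,2}$ functions $\varphi$ on small coordinate balls $B_\rho\subset\mathbb{R}^n$.
\begin{enumerate}
\item[(a)] If $\varphi\ge0$ and $\Delta\varphi\le C$ on $B_{4\rho}$, then $\rho^{-n}\int_{B_{2\rho}}\varphi\le C'(\inf_{B_\rho}\varphi+\rho^2)$.
\item[(b)] If $\Delta\varphi\ge-C$ on $B_\rho$, then $\varphi\le\sup_{\partial B_\rho}\varphi+C'\rho^2$.
\item[(c)] If $\Delta\varphi=0$ on $B_\rho$, then $\rho|d\varphi|+\rho^{7/4}[d\varphi]_{C^{3/4}}\le C'\sup_{B_\rho}|\varphi|$ on $B_{\rho/2}$.
\end{enumerate}

\begin{Lem}\label{reg}
Let $H\in W^{1,2}_{\mathrm{loc}}$ be a Hermitian matrix-valued function on a domain in $\mathbb{R}^n$ with a $C^1$ metric. Suppose that $C^{-1}\le H\le C$, that $\Delta H\ge-C$ weakly, and that $\log\det H$ agrees almost everywhere with a $C^2$ function. Then $H\in C^{1,1/2}_{\mathrm{loc}}$.
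\end{Lem}

\begin{proof}
\emph{Continuity.} Fix a point $x$ and a constant vector $\zeta$. Let $m_\rho$ be the essential supremum of $\zeta^*H\zeta$ on $B_\rho=B_\rho(x)$, and let $m_0=\lim_{\rho\to0}m_\rho$. By (a), applied to $m_{4\rho}-\zeta^*H\zeta$, the average of $|\zeta^*H\zeta-m_0|$ over $B_\rho$ tends to $0$. By polarization, every point is a Lebesgue point of $H$.

Represent $H$ by its Lebesgue values. Then $\det H$ is continuous, and $\limsup_{y\to x}\zeta^*H(y)\zeta\le\zeta^*H(x)\zeta$. A cluster value $H'$ of $H(y)$ as $y\to x$ therefore satisfies $0<H'\le H(x)$ and $\det H'=\det H(x)$. This forces $H'=H(x)$.

\emph{Harmonic approximation.} From now on all constants are locally uniform in $x$. Put $s(\rho)=\sup_{B_\rho}|H-H(x)|$. Let $V_\rho$ be the harmonic matrix on $B_\rho$ with the boundary values of $H$. By (b), $H-V_\rho\le C\rho^2$. Taylor's formula gives
\[
\Tr\bigl(H(x)^{-1}H\bigr)=\log\det H+\mathrm{const}+O(s(\rho)^2)\quad\text{on }B_\rho .
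\]
Since $\Delta\log\det H$ is bounded, (b) gives $\Tr\bigl(H(x)^{-1}(H-V_\rho)\bigr)=O(s(\rho)^2+\rho^2)$. The nonnegative matrix $C\rho^2-(H-V_\rho)$ is controlled by its trace against $H(x)^{-1}$. Hence
\begin{equation}\label{approx}
|H-V_\rho|\le C\bigl(s(\rho)^2+\rho^2\bigr)\quad\text{on }B_\rho .
\end{equation}

\emph{Iteration.} By \eqref{approx} and (c), applied to $V_\rho-H(x)$,
\[
s(\sigma\rho)\le C\sigma s(\rho)+C\bigl(s(\rho)^2+\rho^2\bigr)\qquad(0<\sigma\le1/2).
\]
Choose first $\sigma$ and then $\rho_0$ small. By continuity of $H$, we get $s(\sigma\rho)\le\frac12\sigma^{3/4}s(\rho)+C\rho^2$ for $\rho\le\rho_0$. Hence $s(\rho)\le C\rho^{3/4}$, and \eqref{approx} becomes $|H-V_\rho|\le C\rho^{3/2}$.

Put $\rho_j=2^{-j}\rho_0$, and apply (c) to the harmonic matrices $V_{\rho_{j+1}}-V_{\rho_j}=O(\rho_j^{3/2})$. Summing the estimates gives two conclusions. First, the linear Taylor polynomials $l_j$ of $V_{\rho_j}$ at $x$ converge to some $l_x$, with $|l_j-l_x|\le C\rho_j^{3/2}$ on $B_{\rho_j}$. Second, $[dV_{\rho_j}]_{C^{3/4}}\le C\rho_j^{-1/4}$ on $B_{\rho_{j+1}}$, so that $|V_{\rho_j}-l_j|\le C\rho_j^{3/2}$ there. Thus $|H(y)-l_x(y)|\le C|y-x|^{3/2}$, locally uniformly in $x$. This is the assertion.
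\end{proof}

\section{The Kobayashi-Hitchin correspondence by separation of cones}

Let $E$ be a Dirac-type singular mini-holomorphic bundle on $(X,Z)$. Fix a standard metric $h_0$, to which adjoints and norms will refer. Put
\[
\lambda=4\pi\mu(E)/\operatorname{Vol}(X),\qquad\Theta=K(h_0)-\lambda .
\]
By Lemmas \ref{hopf} and \ref{deg}, $\Theta=-\lambda$ near $Z$ and $\int\Tr\Theta=0$.

\subsection{The linear inequalities and their solution}

We look for a metric $h_0u$, where $u$ is a positive Hermitian endomorphism. In a mini-holomorphic frame its Gram matrix is $H=H_0u$. Put
\[
D_au=\partial_au+[H_0^{-1}\partial_aH_0,u].
\]
Then $(D_au)^*=\db_au$ and $H^{-1}\partial H=H_0^{-1}\partial H_0+u^{-1}Du$. By \eqref{leib} and \eqref{K},
\begin{equation}\label{Ku}
u\bigl(K(h_0u)-\lambda\bigr)=\cD Du+u\Theta+\db_au\,u^{-1}D_au .
\end{equation}
From now on, a pair $\beta=(\beta_1,\beta_2)$ is a section of the bundle $\operatorname{End}E\otimes(\mathbb{C}\alpha\oplus\pi^*\Omega^{1,0}_\Sigma)$, in which $Du$ lies.

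We use two spaces of Hermitian endomorphisms of $E$.
\begin{itemize}
\item $\cW$ consists of the bounded measurable $u$ with $Du\in L^2(\Xo)$. Such $u$ lie in $W^{1,2}_{\mathrm{loc}}(\Xo)$, because $\db_au=(D_au)^*$.
\item $\cA\subset\cW$ consists of the smooth $u$ that agree near $Z$ with a scalar function in $C^\infty(X)$. We give $\cA$ the supremum norm. Its uniformly positive elements form an open convex cone $\cA^+$.
\end{itemize}
For $u,\eta\in\cW$ and $\beta\in L^2$, define
\[
Q(u;\eta,\beta)=\re\int\Tr\Bigl\{\db_a\eta\,D_au+ib\,\eta D_1u+\eta u\Theta+\eta\bigl(2\beta_a^*D_au-\beta_a^*u\beta_a\bigr)\Bigr\}.
\]
This is linear in $u$ and linear in $\eta$. The first two terms are $\Tr(\eta\,\cD Du)$ integrated by parts. The last term linearizes the last term of \eqref{Ku}, by the identity
\[
\db_au\,u^{-1}D_au=\beta_a^*D_au+\db_au\,\beta_a-\beta_a^*u\beta_a+(D_au-u\beta_a)^*u^{-1}(D_au-u\beta_a).
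\]
Therefore
\begin{equation}\label{key}
Q(u;\eta,\beta)\le\int\Tr\bigl\{\eta\,u\,(K(h_0u)-\lambda)\bigr\}\qquad(u\in\cA^+,\ \eta\in\cA,\ \eta\ge0),
\end{equation}
with equality for $\beta=u^{-1}Du$. The integration by parts is valid at $Z$, since $u$ and $\eta$ are smooth scalars there. So the inequalities $Q(u;\eta,\beta)\le0$ express $K(h_0u)\le\lambda$.

\begin{Prp}\label{HB}
There is a nonzero $u\in\cW$ with $u\ge0$ such that $Q(u;\eta,\beta)\le0$ for all $\beta\in L^2$ and all $\eta\in\cW$ with $\eta\ge0$.
\end{Prp}

\begin{proof}
\emph{Separation.} Call $(\eta,\beta)$ a \emph{test} if $\eta\in\cA$, $\eta\ge0$, and $\beta$ is smooth with compact support in $\Xo$. For a test, integration by parts gives $S(\eta,\beta)\in\cA$ with
\[
Q(u;\eta,\beta)=\int\Tr\bigl(u\,S(\eta,\beta)\bigr)\qquad(u\in\cA).
\]
Indeed, $S(\varphi,0)=-\Delta\varphi+\varphi\Theta$ for a scalar $\varphi\in C^\infty(X)$, and a general test differs from such a one only on a compact subset of $\Xo$. The finite sums $\sum_jS(\eta_j,\beta_j)$ form a convex cone $\cK\subset\cA$.

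We claim that $\cK\cap\cA^+=\emptyset$. Suppose that $S=\sum_jS(\eta_j,\beta_j)\in\cA^+$. After adding the test $(\eps,0)$ with $\eps>0$ small, we may assume that $\eta=\sum_j\eta_j\in\cA^+$. Take $u=\eta^{-1}\in\cA^+$. By \eqref{key},
\[
0<\int\Tr(uS)\le\int\Tr\bigl(K(h_0u)-\lambda\bigr)=\int\bigl(\Tr\Theta-\Delta\log\det u\bigr)=0,
\]
because $\log\det u\in C^\infty(X)$. This contradiction proves the claim. By the Hahn-Banach theorem, there is a continuous linear functional $\ell$ on $\cA$ with $\ell>0$ on $\cA^+$ and $\ell\le0$ on $\cK$.

\emph{Boundedness.} For a scalar $\varphi\ge0$, the test $(\varphi,0)$ gives $\ell(\Delta\varphi)\ge\ell(\varphi\Theta)\ge-C\ell(\varphi)$. So $e^{Cs}\ell(e^{s\Delta}\varphi)$ is nondecreasing in $s\ge0$. The heat kernel of $X$ at time $1$ is bounded, whence
\[
\ell(\varphi)\le e^C\ell(e^{\Delta}\varphi)\le C'\|\varphi\|_{L^1}.
\]
For $\xi\in\cA$, approximate the continuous function $|\xi|$ on $X$ from above by smooth functions. This gives $|\ell(\xi)|\le C'\|\xi\|_{L^1}$. Thus $\ell(\xi)=\int\Tr(u\xi)$ for a bounded Hermitian $u$, with $u\ge0$ and $u\ne0$.

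\emph{Finite energy.} The test $(1,\beta)$ gives, with $Du$ taken as a distribution on $\Xo$,
\[
2\re\langle Du,\beta\rangle\le\int\Tr(\beta_a^*u\beta_a-u\Theta)\le C\|\beta\|_{L^2}^2+C .
\]
Hence $Du\in L^2$, that is, $u\in\cW$.

We can now undo the integration by parts. We get $Q(u;\eta,\beta)\le0$ for all tests with $\eta$ compactly supported in $\Xo$. For a general $\eta\ge0$ in $\cW$, multiply by $\chi_\delta$ and mollify in local unitary frames. By \eqref{cut}, this gives smooth compactly supported $\eta_j\ge0$ with $\eta_j\to\eta$ boundedly almost everywhere and $D\eta_j\to D\eta$ in $L^2$. The form $Q$ is continuous for this convergence and for convergence of $\beta$ in $L^2$.
\end{proof}

\subsection{The stability condition}

\begin{Prp}\label{nondeg}
Suppose that $E$ is stable, and let $u$ be as in Proposition \ref{HB}. Then $u^{-1}$ is bounded, and $\log\det u$ agrees almost everywhere with a function in $C^\infty(X)$. Moreover, in every mini-holomorphic frame, $H=H_0u$ is a weak solution of
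\begin{equation}\label{eq}
\Delta H=\db_aH\,H^{-1}\partial_aH-\lambda H .
\end{equation}
\end{Prp}

\begin{proof}
For $\eps>0$, put
\[
G=(u+\eps)^{-1},\quad P_\eps=\eps G,\quad\psi_\eps=\log\det(u+\eps),\quad\gamma_{\eps,a}=-\eps^{1/2}G^{1/2}(\db_au)G .
\]
Then $\db P_\eps=P_\eps^{1/2}\gamma_\eps$ and $\Tr(GD_au)=\partial_a\psi_\eps$. Take $\eta=\varphi G$ and $\beta=G\,Du$, where $0\le\varphi\in C^\infty(X)$. Write $\nu=\Tr(G\,\db_au\,G\,D_au)$. Using $GuG=G-\eps G^2$, we find
\begin{align*}
&\Tr(\db_a\eta\,D_au)=\db_a\varphi\,\partial_a\psi_\eps-\varphi\nu,&&\Tr(\eta D_1u)=\varphi\,\partial_t\psi_\eps\in\mathbb{R},\\
&\Tr(\eta\beta_a^*D_au)=\varphi\nu,&&\Tr(\eta\beta_a^*u\beta_a)=\varphi(\nu-|\gamma_\eps|^2).
\end{align*}
The terms in $\nu$ cancel in $Q$, and so does the term in $b$, which is imaginary. Thus $Q(u;\eta,\beta)\le0$ becomes
\begin{equation}\label{main-ineq}
\int\Bigl(\langle d\varphi,d\psi_\eps\rangle+\varphi\Tr\bigl((1-P_\eps)\Theta\bigr)+\varphi|\gamma_\eps|^2\Bigr)\le0 .
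\end{equation}

\emph{The kernel.} As $\eps\to0$, both $P_\eps$ and $P_\eps^{1/2}$ converge pointwise and boundedly to the orthogonal projection $P$ onto $\ker u$. With $\varphi=1$, \eqref{main-ineq} gives $\int|\gamma_\eps|^2\le\int\Tr(P_\eps\Theta)$. So a subsequence of $\gamma_\eps$ has a weak limit $\gamma$ in $L^2$, and
\[
\db P=P\gamma,\qquad\int|\db P|^2\le\int\Tr(P\Theta).
\]
Since $P$ is Hermitian, $P\in\cW$. By Lemma \ref{sub}, $P$ is the projection onto a mini-holomorphic subbundle $F$, and $F\ne E$ because $u\ne0$. If $F\ne0$, then Lemma \ref{deg} gives
\[
4\pi\deg F\ge\lambda\operatorname{Vol}(X)\rank F=4\pi\mu(E)\rank F,
\]
contrary to stability. Hence $P=0$, that is, $u>0$ almost everywhere.

\emph{The determinant.} By \eqref{cut}, $\psi_\eps\in W^{1,2}(X)$. By \eqref{main-ineq}, $\Delta\psi_\eps-\Tr((1-P_\eps)\Theta)$ is a nonnegative measure on $X$. Its mass is $\int\Tr(P_\eps\Theta)$, which tends to $0$. So $\Delta\psi_\eps\to\Tr\Theta$ in total variation.

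Green's operator of $X$ is bounded from measures to $L^1$. Hence $\psi_\eps-c_\eps\to\psi$ in $L^1$, where the $c_\eps$ are constants and $\psi\in C^\infty(X)$ solves $\Delta\psi=\Tr\Theta$. On the other hand, $\psi_\eps\to\log\det u$, which is finite almost everywhere. Therefore $\log\det u=\psi+\mathrm{const}$. Since $u$ is bounded, so is $u^{-1}$.

\emph{The equation.} Now $u^{-1}\in\cW$. The linear functional $\eta\mapsto Q(u;\eta,u^{-1}Du)$ on $\cW$ is nonpositive for $\eta\ge0$. At $\eta=u^{-1}$ its value is $\int\Tr\Theta=0$, by the computation above with $\eps=0$ and $\varphi=1$. For any $\eta\in\cW$ we have $u^{-1}\pm s\eta\ge0$ for small $s$, so the functional vanishes identically.

For smooth $\eta$ of compact support, this functional is the pairing of $\eta$ with the right side of \eqref{Ku}. That side is the Hermitian distribution $H_0^{-1}(-\Delta H+\db_aH\,H^{-1}\partial_aH-\lambda H)$. This proves \eqref{eq}.
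\end{proof}

\subsection{The existence of admissible BHE-metrics}

\begin{Thm}\label{main}
Let $E$ be a stable Dirac-type singular mini-holomorphic bundle on $(X,Z)$. Then $E$ has an admissible BHE-metric.
\end{Thm}

\begin{proof}
Let $h=h_0u$, with $u$ as in Propositions \ref{HB} and \ref{nondeg}. Locally on $\Xo$, equation \eqref{eq} gives $\Delta H\ge-C$, and $\log\det H$ is smooth. By Lemma \ref{reg}, $H$ is of class $C^{1,1/2}$. The right side of \eqref{eq} is then H\"older continuous, and repeated use of Schauder theory shows that $H$ is smooth. Thus $K(h)=\lambda$. By \eqref{bog}, $h$ is a BHE-metric with $c=-\lambda/2$.

Let $q\in Z$. Near $0\in U_4$ the frame $e_4$ is $h_0$-orthonormal, so $H_4$ is the matrix of $u$. Hence $C^{-1}\le H_4\le C$, and $\log\det H_4=p^*\log\det u$ is smooth across $0$. By Lemma \ref{hopf} and \eqref{equiv},
\[
\Delta_4H_4\ge b\,\partial_\theta H_4-\lambda f^{-1}H_4\ge-C\quad\text{away from }0 .
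\]
For a constant vector $\zeta$, put $\varphi=\zeta^*H_4\zeta$. Multiplying $\Delta_4\varphi\ge-C$ by $\chi^2\varphi$ and integrating gives
\[
\int\chi^2|d\varphi|^2\le C\int(\chi^2+|d\chi|^2)
\]
for every cut-off function $\chi$ supported in a small punctured ball. In dimension $4$, the origin can be cut off by functions whose gradients tend to $0$ in $L^2$. So $H_4$ is in $W^{1,2}$ near $0$, and $\Delta_4H_4\ge-C$ holds weakly across $0$. By Lemma \ref{reg}, $H_4$ extends over $0$ as a positive definite matrix of class $C^{1,1/2}$. Therefore $h$ is admissible.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BaH} D. Baraglia and P. Hekmati, A foliated Hitchin-Kobayashi correspondence, Adv. Math. 408 (2022), 108661.
\bibitem{BH} I. Biswas and J. Hurtubise, Monopoles on Sasakian three-folds, Comm. Math. Phys. 339 (2015); arXiv:1412.4050.
\bibitem{CSZ} H.-D. Cao, X. Sun and Y. Zhang, The Hermitian-Yang-Mills iteration on stable bundles, arXiv:2606.20307.
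\bibitem{CH} B. Charbonneau and J. Hurtubise, Singular Hermitian-Einstein monopoles on the product of a circle and a Riemann surface, Int. Math. Res. Not. (2011), 175--216.
\bibitem{CS} R. Coifman and S. Semmes, Interpolation of Banach spaces, Perron processes, and Yang-Mills, Amer. J. Math. 115 (1993), 243--278.
\bibitem{Don} S. K. Donaldson, Boundary value problems for Yang-Mills fields, J. Geom. Phys. 8 (1992), 89--122.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, Proc. Nat. Acad. Sci. USA 72 (1975), 780--783.
\bibitem{DX} Y.-H. Du and S.-Y. Xie, A first-jet characterization of Griffiths positivity, arXiv:2609.26528.
\bibitem{FXYY} J. Fan, Z. Xiong, X. Yang and S.-T. Yau, Iterative construction of Hermitian-Einstein metrics on stable bundles, arXiv:2606.30121.
\bibitem{GH} M. Giaquinta and S. Hildebrandt, A priori estimates for harmonic mappings, J. Reine Angew. Math. 336 (1982), 124--164.
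\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{HL} R. Harvey and H. B. Lawson, An intrinsic characterization of K\"ahler manifolds, Invent. Math. 74 (1983), 169--198.
\bibitem{HT} C. D. Hill and M. Taylor, Integrability of rough almost complex structures, J. Geom. Anal. 13 (2003), 163--172.
\bibitem{Pau} M. Pauly, Monopole moduli spaces for compact $3$-manifolds, Math. Ann. 311 (1998), 125--146.
\bibitem{Pop} D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau, Math. Z. 250 (2005); arXiv:math/0311031.
\bibitem{Roc} R. Rochberg, Interpolation of Banach spaces and negatively curved vector bundles, Pacific J. Math. 110 (1984), 355--376.
\bibitem{Sim} C. T. Simpson, Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization, J. Amer. Math. Soc. 1 (1988), 867--918.
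\bibitem{Sul} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, Invent. Math. 36 (1976), 225--255.
\bibitem{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, Comm. Pure Appl. Math. 39 (1986), S257--S293.
\bibitem{WYY} M. Wang, X. Yang and S.-T. Yau, Existence of twisted Hermitian-Einstein metrics on unstable vector bundles, arXiv:2606.15102.
\bibitem{Wil} J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, IEEE Trans. Automat. Control 16 (1971), 621--634.
\bibitem{Yos} M. Yoshino, A Kobayashi-Hitchin correspondence between Dirac-type singular mini-holomorphic bundles and HE-monopoles, arXiv:1902.09995.
\bibitem{ZZZ} C. Zhang, P. Zhang and X. Zhang, Higgs bundles over non-compact Gauduchon manifolds, arXiv:1804.08994.
\end{thebibliography}

\end{document}
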